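# The critical BBP transition: universality under the optimal tail condition and the exact law of the eigenvectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical Baik–Ben Arous–Péché transition is universal, jointly for eigenvalues and eigenvectors. The result covers real and complex Wigner matrices, and sample covariance matrices with a general population. It allows any fixed number of spikes in arbitrary directions, and it holds if and only if the entries satisfy $s^4\mathbb P(|\omega|>s)\to0$. We then compute the limit law. An explicit transform in the spike parameters expresses the eigenvector law through the eigenvalue law. In the complex case this gives a Painlevé II formula in every rank. In rank one it gives sharp tails and the decay of the overlaps along the spectrum.

## 1. Introduction

### 1.1 Previous results

The critical eigenvalue law of a spiked Gaussian matrix was found by Baik, Ben Arous and Péché [BBP, Pe] in the complex case. Baik [Ba] expressed it through Painlevé II. Bloemendal and Virág [BV1, BV2] treated the real case.

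Bao and Wang [BW] proved that the eigenvector overlaps of the critically spiked GUE converge to an infinite product over the extended Airy process. They left open the real case, universality (even for eigenvalues), the integrable structure of the law, its tails, and the decay of the overlaps along the spectrum. Bao, Wang and Zhu [BWZ] recently treated the GOE and rank-one Gaussian $\beta$-ensembles. They represent the limit through the Airy–Green function of Bykhovskaya, Gorin and Sodin [BGS]; see also [LaS]. These eigenvector theorems are for Gaussian ensembles, and they give a random representation of the limit rather than its distribution.

For non-Gaussian matrices, Féral and Péché [FP1, FP2] and Liu and Zou [LZ] proved critical eigenvalue universality for symmetrically distributed sub-Gaussian entries. The paper [LZ] also allows variance profiles, which we do not treat. Under fourth-moment assumptions, [GHLZ] gives the law of large numbers. Without spikes, the optimal tail condition is due to Lee and Yin [LY]; see [DY, Ya] for covariance matrices. Kwak [Kw] obtained operator limits at the Wigner edge, with consequences for spectral weights in the coordinate basis. That work may overlap with the Wigner case of Theorem 1 for coordinate spikes, and we claim no priority for that case.

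### 1.2 Models

Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$). Fix an $\mathbb F$-valued variable $\omega$ with $\mathbb E\omega=0$ and $\mathbb E|\omega|^2=1$, and with $\mathbb E\omega^2=0$ if $\beta=2$. Fix $r\ge1$. Let $V$ have $r$ orthonormal columns and let $\Theta>0$ be $r\times r$. Both are deterministic matrices over $\mathbb F$ and may depend on $N$.

**(Wig)** $A=H+V\Theta V^*$. Here $H$ is $N\times N$ and self-adjoint, with independent entries on and above the diagonal. For $i<j$, $\sqrt N H_{ij}$ has the law of $\omega$. The variables $\sqrt NH_{ii}$ have a fixed centred real law with finite variance. Put $f(m)=-1/m-m$ and $b=1$.

**(Cov)** $A=\Sigma^{1/2}XX^*\Sigma^{1/2}$. Here $X$ is $p\times N$ with independent entries distributed as $\omega/\sqrt N$. The population is $\Sigma=\Sigma_0+V\Theta V^*$, where $\Sigma_0\ge0$ is deterministic over $\mathbb F$ and $\Sigma_0V=0$. For a fixed $\tau>0$, the ratio $p/N$ and the eigenvalues $\sigma_1\ge\dots\ge\sigma_{p-r}$ of $\Sigma_0$ on $V^\perp$ lie in $[\tau,1/\tau]$. Put
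$$f(m)=-\frac1m+\frac1N\sum_i\frac{\sigma_i}{1+\sigma_im},$$
and let $b\in(0,1/\sigma_1)$ solve $f'(-b)=0$. We make the usual edge regularity assumption $b\sigma_1\le1-\tau$.

In both models set $E=f(-b)$ and $\gamma=(f''(-b)/2)^{1/3}$. Set $\kappa=1$ in (Wig) and $\kappa=\gamma^{-1}\sqrt{E/b}$ in (Cov). All these numbers are of order one. The *critical regime* is
$$W_N:=\gamma N^{1/3}(\Theta^{-1}-b)\longrightarrow W .$$

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $A$. Let $u_j$ be orthonormal eigenvectors, multiplied by independent uniform signs or phases. We study
$$\xi_j^N=\gamma^{-1}N^{2/3}(\lambda_j-E),\qquad y_j^N=\kappa N^{1/6}V^*u_j\in\mathbb F^r .$$

Let $a_1>a_2>\cdots$ be the Airy$_\beta$ process, the limit of $N^{2/3}(\lambda_i-2)$ for the GOE or GUE. Almost surely $a_i\sim-(3\pi i/2)^{2/3}$ [RRV, Vi]. Independently, let $g_i\in\mathbb F^r$ be independent standard Gaussian vectors, with $\mathbb Eg_ig_i^*=I$. Define a matrix version of the Airy–Green function:
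$$M(\zeta)=s(\zeta)I+\sum_i\frac{g_ig_i^*-I}{a_i-\zeta},\qquad s(\zeta)=\lim_{K\to\infty}\Big[\sqrt{\mathrm iK}+\sum_i\Big(\frac1{a_i-\zeta}-\frac1{a_i-\mathrm iK}\Big)\Big].\tag{1.1}$$
We show below that the limit exists in probability and that $\det(W+M)$ has simple real zeros $\xi_1>\xi_2>\cdots$. Define $y_j$, with independent uniform signs or phases, by
$$y_jy_j^*=\operatorname{Res}_{\zeta=\xi_j}(W+M(\zeta))^{-1}.$$
Write $\mathbb P_W$ for the law of $(\xi_j,y_j)_{j\ge1}$.

### 1.3 New results

**Theorem 1 (universality).** Consider either model in the critical regime. If
$$\lim_{s\to\infty}s^4\,\mathbb P(|\omega|>s)=0,\tag{T}$$
then $(\xi_j^N,y_j^N)_{j\le J}$ converges in law to $(\xi_j,y_j)_{j\le J}$ for every $J$. If (T) fails, $\xi_1^N$ is not tight.

To describe $\mathbb P_W$, put
$$\varphi(x,W)=\tfrac\beta2\big(x\operatorname{tr}W-\tfrac13\operatorname{tr}W^3\big).$$
Let $\mathcal D=\det(-\partial_W)$ be the constant-coefficient differential operator on self-adjoint $r\times r$ matrices that satisfies $\mathcal De^{-\operatorname{tr}SW}=(\det S)e^{-\operatorname{tr}SW}$.

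**Theorem 2 (exact law).** Let $\beta\in\{1,2\}$.

(a) Let $j\le J$. Let $\psi$ be a bounded continuous function of $(\xi_k,y_k)_{k\le J}$ that vanishes for large $|\xi_j|$. Then, as distributions in $W$,
$$\mathbb E_W\big[e^{\varphi(\xi_j,W)}\psi\big]=\pi^{-r}\,\mathcal D\int_{\mathbb F^{r\times(2/\beta)}}\mathbb E_{W+BB^*}\Big[e^{\varphi(\xi_j,W+BB^*)}\,\psi\big|_{y_j=B\mathbf e_1}\Big]\,dB .$$

(b) Let $r=1$ and $W=w$. If $\beta=2$, let $\mathsf b_j=1$. If $\beta=1$, let the $\mathsf b_j$ be independent with density $1/(\pi\sqrt{x(1-x)})$ on $(0,1)$. For $q_1,\dots,q_J\ge0$ put $t_j=q_j/\mathsf b_j$ and $t=\sum_jt_j$. Then, with $\xi=(\xi_1,\dots,\xi_J)$ and any Borel set $\mathcal X\subset\mathbb R^J$,
$$\mathbb P_w\big(\xi\in\mathcal X,\ |y_j|^2>q_j\text{ for all }j\le J\big)=\mathbb E_{\mathsf b}\Big[e^{-\frac\beta6((w+t)^3-w^3)}\,\mathbb E_{w+t}\big[e^{\frac\beta2\sum_jt_j\xi_j};\ \xi\in\mathcal X\big]\Big].$$

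In (a), the left side is continuous in $W$, and the right side does not involve the random vector $y_j$. Applying (a) for each $j$ therefore determines $\mathbb P_W$ from the known eigenvalue laws.

For $\beta=2$ the answer is a Painlevé formula. Let $\mathsf u''=x\mathsf u+2\mathsf u^3$ with $\mathsf u\sim\operatorname{Ai}$ at $+\infty$. Put $\mathsf v=\int_x^\infty\mathsf u^2$ and $F_2=\exp(-\int_x^\infty\mathsf v)$. Define $\mathsf f(x,w)$ and $\mathsf g(x,w)$ by
$$\partial_w\binom{\mathsf f}{\mathsf g}=\begin{pmatrix}\mathsf u^2&-w\mathsf u-\mathsf u'\\-w\mathsf u+\mathsf u'&w^2-x-\mathsf u^2\end{pmatrix}\binom{\mathsf f}{\mathsf g},\qquad\mathsf f(x,0)=\mathsf g(x,0)=e^{-\int_x^\infty\mathsf u}.$$

**Corollary 3.** For $\beta=2$, the density of $(\xi_1,y_1)$ at $(x,y)\in\mathbb R\times\mathbb C^r$ is
$$\frac{e^{-\varphi(x,W)}}{(-\pi)^r\prod_{m<n}(w_n-w_m)}\ \partial_{w_1}\cdots\partial_{w_r}\Big[e^{\sum_m(xw_m-w_m^3/3)}\,\partial_x\Big(F_2(x)\det\big[(w_m+\partial_x)^{n-1}\mathsf f(x,w_m)\big]_{m,n=1}^r\Big)\Big],$$
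evaluated at the eigenvalues $w_1,\dots,w_r$ of $W+yy^*$ (by continuity if some coincide). For $r=1$,
$$\mathbb P_w(\xi_1\in dx,\ |y_1|^2>q)=e^{qx-((w+q)^3-w^3)/3}F_2(x)\big[\mathsf v(x)\mathsf f(x,w+q)+\mathsf u(x)\mathsf g(x,w+q)\big]dx .$$

The variable $(3\pi/2)^{1/3}\Xi_j^{(r)}$ of [BW] has the law of the squared modulus of a coordinate of $y_j$. The matrix $W$ is then diagonal, with the negatives of their parameters as entries.

**Corollary 4.** Let $r=1$.

(a) For $\beta=2$ and $q>0$,
$$\mathbb E_w\#\{j:|y_j|^2>q\}=\frac{e^{-q(w+q/2)^2}}{2\sqrt\pi\,q^{3/2}}+\frac12\operatorname{erfc}\big(\sqrt q\,(w+q/2)\big).$$

(b) For $\beta=2$, as $q\to\infty$,
$$\mathbb P_w(|y_1|^2>q)\sim\frac3{2\sqrt\pi}\,q^{-3/2}e^{-q(w+q/2)^2}.$$

(c) For $\beta\in\{1,2\}$, $(3\pi j/2)^{2/3}|y_j|^2$ converges in law to $\chi^2_\beta/\beta$ as $j\to\infty$.

**Method.** As in [BGS], we encode the spectrum in a Herglotz function. It then suffices to compare resolvents at finitely many non-real points. For heavy tails we prove only a *lower* bound for nonnegative test functions, with the needed resolvent estimates built in as cutoffs. This gives weak convergence without any local law for heavy-tailed matrices.

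Theorem 2 comes from the fact that removing an eigenvector with overlap $y$ changes $W$ to $W+yy^*$. A rank-one form of this fact appears on the large-deviation scale in [BG].

## 2. Setup

We write $X\lesssim Y$ for $|X|\le CY$. We write $X\prec Y$ if $\mathbb P(|X|>N^\epsilon Y)\le N^{-L}$ for all $\epsilon,L>0$ and large $N$. The quantities to which we apply $\prec$ have polynomially bounded moments, so these bounds pass to expectations. Throughout, $z=E+\gamma N^{-2/3}\zeta$.

**Finite-rank reduction.** In (Wig) put $Q=H$ and $Z=V$. In (Cov) put $Q=X^*\Sigma_0X$ and $Z=X^*V$. In both cases $A$ and $Q+Z\Theta Z^*$ have the same nonzero eigenvalues. Write the decreasing eigenvalues of $Q$ as $E+\gamma N^{-2/3}a_i^N$, and set
$$\Gamma=Z^*(Q-z)^{-1}Z,\qquad M_N(\zeta)=\gamma N^{1/3}(\Gamma+b).$$
Then $W_N+M_N=\gamma N^{1/3}(\Theta^{-1}+\Gamma)$. The Sylvester and Woodbury identities give
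$$\det(z-Q-Z\Theta Z^*)=\det(z-Q)\det(I+\Theta\Gamma),\tag{2.1}$$
$$V^*(A-z)^{-1}V=\begin{cases}\Theta^{-1}-\Theta^{-1}(\Theta^{-1}+\Gamma)^{-1}\Theta^{-1}&\text{(Wig)},\\-z^{-1}\Theta^{-1/2}(\Theta^{-1}+\Gamma)^{-1}\Theta^{-1/2}&\text{(Cov)}.\end{cases}\tag{2.2}$$

**A smoothed counting function.** For $\zeta=x+\mathrm i\eta\in\mathbb C_+$ let $\zeta^\sharp=x+2\mathrm i\eta$. For a real sequence $a$ put
$$U_a(\zeta)=\sum_ik_\zeta(a_i),\qquad k_\zeta(t)=2\arg(\zeta-t)-\arg(\zeta^\sharp-t).$$
The function $k_\zeta$ increases from $0$ to $\pi$, and
$$k_\zeta'(x+t)=\frac{6\eta^3}{(t^2+\eta^2)(t^2+4\eta^2)}.\tag{2.3}$$

**Linearization.** In (Wig) put $Q_1=H$, $D=I$, $\hat z=z$ and $\Pi=-I$. In (Cov) put $\Sigma_1=\Sigma_0+\tau VV^*$, $Q_1=X^*\Sigma_1X$, $\hat z=\sqrt z$ and
$$H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad D=\Sigma_1^{-1}\oplus I,\qquad\Pi=\big(-E^{-1/2}(\Sigma_1^{-1}-b)^{-1}\big)\oplus\big(-bE^{1/2}I\big),$$
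and extend the columns of $V$ by zeros. In both models let $G=(H-\hat zD)^{-1}$. Since $\operatorname{Im}G=(\operatorname{Im}\hat z)G^*DG=(\operatorname{Im}\hat z)GDG^*$, for fixed $\zeta\in\mathbb C_+$ we have
$$\|Gu\|^2+\|G^*u\|^2\lesssim N^{2/3}\operatorname{Im}u^*Gu .\tag{2.4}$$

The *Gaussian model* is the GOE or GUE in (Wig), and standard Gaussian $\omega$ in (Cov). We use two known results, neither of which involves critical spikes.

* **(L) Local law** [KY1, Theorem 2.2], [KY2, Section 3]. Suppose the independent entries of $\sqrt NH$ are uniformly sub-Gaussian and have the same first two moments as in the Gaussian model. Then, for fixed $\zeta\in\mathbb C_+$, $u^*(G-\Pi)v\prec N^{-1/3}$ uniformly in deterministic unit vectors $u,v$.
* **(A) Airy limit** [RRV], [LS], [KY2, Section 3]. In the Gaussian model, $(a_i^N)_{i\le k}$ converges in law to $(a_i)_{i\le k}$ for every $k$.

In (L) we have replaced the deterministic approximation of $G$ by its value at the edge, which costs $O(N^{-1/3})$. The edge parameters of $\Sigma_1$ and $\Sigma_0$ differ by $O(1/N)$.

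In (Cov), the diagonal blocks of $G$ are $\sqrt z\,\Sigma_1^{1/2}(\Sigma_1^{1/2}XX^*\Sigma_1^{1/2}-z)^{-1}\Sigma_1^{1/2}$ and $\sqrt z\,(Q_1-z)^{-1}$. So (2.2) with $\Theta=\tau I$ gives $V^*GV=-z^{-1/2}(\tau^{-1}+\Gamma)^{-1}$. Hence in both models there are deterministic $c_N\asymp1$ such that
$$Y(\zeta):=c_NN^{1/3}V^*(G-\Pi)V$$
satisfies $Y(\zeta)-M_N(\zeta)\to0$ in probability whenever either term is tight.

Let $U(\zeta)$ be the smoothed counting function of the rescaled eigenvalues of $Q_1$. In (Cov), with principal branches,
$$\operatorname{tr}\log(z-Q_1)-\operatorname{tr}\log(z-Q)=\operatorname{tr}\log(I+\tau\Gamma).$$
Indeed, both sides are holomorphic on $\mathbb C_+$, vanish at $\mathrm i\infty$, and have the same exponential by (2.1). Since $1-\tau b\ge\tau$, it follows that $U(\zeta)-U_{a^N}(\zeta)\to0$ in probability whenever $M_N(\zeta)$ and $M_N(\zeta^\sharp)$ are tight. The two assertions of the next proposition are therefore equivalent.

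**Proposition 5.** Under (T), both $(M_N,U_{a^N})$ and $(Y,U)$ converge to $(M,U_a)$ in finite-dimensional distributions on $\mathbb C_+$.

## 3. Proposition 5 for the Gaussian model

Let $R=(Q-z)^{-1}$ and $m_N=N^{-1}\operatorname{tr}R$, and put
$$s_N(\zeta)=\gamma N^{1/3}(m_N+b)=\sum_i\frac1{a_i^N-\zeta}+\gamma bN^{1/3}.$$
We need a bound with no $N^\epsilon$ loss. We obtain it from a loop equation, as in [BMP].

**Lemma 6.** For $K\ge1$, $\limsup_N\mathbb E|s_N(\mathrm iK)-\sqrt{\mathrm iK}|^2\le CK^{-2}$, with $C$ independent of $K$.

*Proof.* Put $\zeta=\mathrm iK$ and $s=s_N(\zeta)$. A rank-$r$ perturbation changes $\operatorname{tr}R$ by $O(1/\operatorname{Im}z)$, so (L) gives $s\prec1$. Let $P$ and $P'$ be the values at $m_N$ of the function $m(z-f(m))$ and of its derivative. Taylor expansion at $-b$ gives
$$P=b\gamma N^{-2/3}(s^2-\zeta)+O_\prec(N^{-1}),\qquad|P'|\le CN^{-1/3}|s|+O_\prec(N^{-2/3}).$$
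We claim that
$$\mathbb E|P|^2\lesssim\mathbb E\big[|P|N^{-2}\operatorname{tr}|R|^2+(|P|+|P'|)N^{-3}\operatorname{tr}|R|^3\big]+N^{-10}.\tag{3.1}$$

In (Wig), $P=N^{-1}\operatorname{tr}HR+m_N^2$. Gaussian integration by parts gives
$$\mathbb E|P|^2=-(\tfrac2\beta-1)N^{-2}\mathbb E[\bar P\operatorname{tr}R^2]-\tfrac2\beta N^{-3}\mathbb E[\overline{P'}\operatorname{tr}RR^{*2}],$$
which implies (3.1).

In (Cov), write $Q=\sum_i\sigma_ix_ix_i^*$ with independent Gaussian vectors $x_i$ of covariance $I/N$. Since $1+zm_N=N^{-1}\operatorname{tr}QR$,
$$P=\frac1N\sum_i\frac{\sigma_i\,\mathcal E_i}{1+\sigma_im_N},\qquad\mathcal E_i=(1+\sigma_im_N)x_i^*Rx_i-m_N .$$
Let $\partial_k$ be the derivative in the $k$-th coordinate of $x_i$, holomorphic if $\beta=2$. Integration by parts gives
$$\mathbb E[\mathcal E_i\psi]=-\mathbf 1_{\beta=1}\frac{\sigma_i}N\mathbb E[x_i^*R^2x_i\,\psi]+\frac1N\mathbb E\sum_k(Rx_i)_k\partial_k\psi .$$
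Take $\psi=\sigma_i\bar P/(1+\sigma_im_N)$. Outside an event of probability $O(N^{-L})$ for every $L$, we have $|1+\sigma_im_N|\ge\tau/2$ and $\|Q\|\le C$. The exceptional event is negligible because $|z(1+\sigma_im_N)|\ge\operatorname{Im}z$ always holds. On the good event,
$$\sum_k(Rx_i)_k\partial_k\psi\lesssim(|P|+|P'|)N^{-1}\sigma_ix_i^*|R|^3x_i.$$
Sum over $i$ and use $\sum_i\sigma_ix_i^*|R|^nx_i\le\|Q\|\operatorname{tr}|R|^n$. This proves (3.1).

Now $N^{-2}\operatorname{tr}|R|^2\lesssim N^{-2/3}|s|/K$ and $N^{-3}\operatorname{tr}|R|^3\lesssim N^{-1}|s|/K^2$. So $\mathcal R=\mathbb E|s^2-\zeta|^2$ satisfies
$$\mathcal R\lesssim K^{-1}\mathbb E[|s||s^2-\zeta|]+K^{-2}\mathbb E|s|^2+o(1).$$
By Cauchy–Schwarz, $\mathcal R\lesssim K^{-2}\mathbb E|s|^2+o(1)\le K^{-2}(K+\sqrt{\mathcal R})+o(1)$. Hence $\mathcal R\lesssim K^{-1}+o(1)$. Finally, $|s+\sqrt\zeta|\ge\operatorname{Im}\sqrt\zeta=\sqrt{K/2}$. ∎

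Since $\operatorname{Im}s_N(\mathrm iK)=\sum_iK/((a_i^N)^2+K^2)$, the lemma gives
$$\limsup_N\mathbb E\sum_{|a_i^N|>K}(a_i^N)^{-2}\lesssim K^{-1/2}.$$
Together with (A), this shows that the sums
$$U_{a^N}(\zeta),\qquad s_N(\zeta)-s_N(\mathrm iK),\qquad\sum_i\frac{g_ig_i^*-I}{a_i^N-\zeta}$$
converge jointly in law to the corresponding sums over $a$. For the third sum, bound the tail by its conditional variance.

By Lemma 6 and Fatou's lemma, the brackets in (1.1) for $K$ and $K'$ differ by $O(1/\min(K,K'))$ in $L^2$. Their difference does not depend on $\zeta$. So $s$ exists. Letting first $N\to\infty$ and then $K\to\infty$, we find that
$$\widetilde M_N(\zeta):=\sum_i\frac{g_ig_i^*}{a_i^N-\zeta}+\gamma bN^{1/3}$$
converges to $M$, jointly with $U_{a^N}\to U_a$.

In (Cov), $Z$ is Gaussian and independent of $Q$, so we may take $M_N=\widetilde M_N$. In (Wig), the eigenvectors of $Q$ are Haar distributed and independent of the eigenvalues. Their images under $V^*$ can be realized as $(NC)^{-1/2}g_i$, where $C=N^{-1}\sum_{i\le N}g_ig_i^*=I+O_{\mathbb P}(N^{-1/2})$. Then
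$$M_N=C^{-1/2}\widetilde M_NC^{-1/2}+N^{1/3}(I-C^{-1})=\widetilde M_N+o_{\mathbb P}(1).$$
This proves Proposition 5 for the Gaussian model.

## 4. Proposition 5 in general

Fix a finite set $\mathcal Z_0\subset\mathbb C_+$ and let $\mathcal Z=\mathcal Z_0\cup\mathcal Z_0^\sharp$. Regard
$$\mathcal O(H)=\big((Y(\zeta))_{\zeta\in\mathcal Z},(U(\zeta))_{\zeta\in\mathcal Z_0}\big)$$
as a real vector, and let $\mathcal O_\infty$ be its limit in the Gaussian model.

Let $e=\{i,j\}$ range over the positions of the independent random entries of $H$. Let $H^{e,h}$ be $H$ with that entry replaced by $h$, and let $\partial_e$ denote differentiation in $h$. For $i<j$ put $\Delta_e(h)=h\mathbf e_i\mathbf e_j^*+\bar h\mathbf e_j\mathbf e_i^*$; at these positions $\Pi_{ij}=0$. Write $\langle\cdot\rangle=N^{-2}\sum_e(\cdot)$.

We use the interpolation of [KY2]. If each entry has law $(1-t)\mu_e^0+t\mu_e^1$, then
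$$\frac d{dt}\mathbb E\Phi(H)=\sum_e\mathbb E\,\mathfrak d_e,\qquad\mathfrak d_e=\int\Phi(H^{e,h})\,(\mu_e^1-\mu_e^0)(dh).\tag{4.1}$$
If $H'=H+PLP^*$, where $P$ is the inclusion of a set of coordinates, then
$$G'P=GP\Omega,\qquad G'=G-GP\Omega LP^*G,\qquad\Omega=(I+LP^*GP)^{-1}.\tag{4.2}$$
The same identities hold with $G^*$ in place of $G$. Define
$$\alpha_i=N^{1/6}\max_{\mathcal Z}\big(\|V^*G\mathbf e_i\|+\|V^*G^*\mathbf e_i\|\big),\qquad\rho_e=\max_{\mathcal Z}\big(\operatorname{Im}G_{ii}+\operatorname{Im}G_{jj}+\mathbf 1_{i\ne j}(|G_{ij}|+|G_{ji}|)\big).$$

Whenever the entries of $G$ indexed by $e$ are $O(1)$, we have, for $1\le k\le4$,
$$\partial_eY\lesssim\alpha_i\alpha_j,\qquad\partial_e^kY\lesssim\alpha_i^2+\alpha_j^2,\qquad\partial_e^kU\lesssim\rho_e.\tag{4.3}$$
The first two bounds hold because the $k$-th derivative of $G$ in a direction $\Delta$ is $(-1)^kk!\,G(\Delta G)^k$. For the third, $\det(H-\hat zD)$ is a deterministic multiple of $\det(z-Q_1)$. So $\partial_e^kU$ is a linear combination of terms $\operatorname{Im}\operatorname{tr}(G\Delta)^k$. Each monomial of this trace either contains an off-diagonal entry of $G$ or is a real multiple of a product of diagonal entries.

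### Step 1: bounded entries

By (T), $\mathbb E|\omega|^3<\infty$. By Tchakaloff's theorem [BT], some finitely supported $\omega'$ has the same mixed moments as $\omega$ up to order three. The *bounded model* has off-diagonal entries distributed as $\omega'/\sqrt N$. In (Wig) its diagonal entries are $\pm\sqrt{2/(\beta N)}$ with equal probabilities.

Interpolate from the Gaussian model to the bounded one, with $\Phi=F(\mathcal O)$ and $F\in C_c^\infty$. The law (L) holds uniformly in $t$. By (4.2) it extends to $H^{e,h}$, uniformly in $|h|\le N^{-2/5}$. Larger entries have negligible probability. Hence
$$\rho_e\prec N^{-1/3},\qquad\alpha_i\prec\bar\alpha_i:=N^{1/6}\|V^*\Pi\mathbf e_i\|+N^{-1/6}.$$
Since $\sum_i\|V^*\Pi\mathbf e_i\|^2\lesssim1$,
$$N^{-1}\sum_i\bar\alpha_i^k\lesssim N^{-k/6}\quad(k\le3),\qquad N^{-1}\sum_i\bar\alpha_i^4\lesssim N^{-1/3}.$$
Put $d_1=\bar\alpha_i\bar\alpha_j\ge N^{-1/3}$ and $d=\bar\alpha_i^2+\bar\alpha_j^2$. Then
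$$\langle d_1^4+d^2+d\rangle\lesssim N^{-1/3},\qquad\langle d_1^3+d_1d\rangle\lesssim N^{-2/3}.\tag{4.4}$$
The chain rule and (4.3) give $\partial_e^4\Phi\prec d_1^4+d^2+d$.

Expand $\mathfrak d_e$ at $h=0$. The terms of order at most two cancel, and so do the diagonal cubic terms. By (4.4), the remainders sum to $O_\prec(N^{-1/3})$. At the same cost we may evaluate the remaining cubic terms at $H$ instead of $H^{e,0}$.

For derivatives in the direction $\Delta_e(\omega')$,
$$\partial^3\Phi=\nabla F\cdot\partial^3\mathcal O+O_\prec(d_1^3+d_1d),\qquad\partial^3\mathcal O=6|\omega'|^2\Pi_{ii}\Pi_{jj}\,\partial\mathcal O+O_\prec(N^{-1/3}d).$$
To see the second formula, expand $G(\Delta G)^3$ and $\operatorname{tr}(G\Delta)^3$. Discard the terms with an additional factor $G_{ij}$ or $G_{ji}$, and replace $G_{ii}G_{jj}$ by $\Pi_{ii}\Pi_{jj}$. By (4.4) the errors contribute $O_\prec(N^{-3/2}N^2N^{-2/3})=O_\prec(N^{-1/6})$.

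The main terms sum to $N^{-3/2}\nabla F\cdot\partial_B\mathcal O$, where $\partial_B$ is the derivative in the direction
$$B=\sum_{e:\,i<j}\Pi_{ii}\Pi_{jj}\,\Delta_e(\mathbb E|\omega'|^2\omega').$$
This matrix is deterministic, with $\|B\|\lesssim N$, $\|B\mathbf e_i\|\lesssim N^{1/2}$ and $\operatorname{tr}\Pi B=0$. Put $G^\circ=G-\Pi$. By (L),
$$\operatorname{tr}GB=\sum_i\mathbf e_i^*G^\circ B\mathbf e_i\prec N^{7/6},\qquad V^*GBGV=\sum_i(V^*G^\circ\mathbf e_i)(\mathbf e_i^*BG^\circ V)+O_\prec(N)\prec N.$$
So $\partial_B\mathcal O\prec N^{4/3}$, and (4.1) is $O(N^{-1/6+\epsilon})$. Thus $\mathcal O\Rightarrow\mathcal O_\infty$ in the bounded model.

### Step 2: a one-sided comparison

**Lemma 7.** Let $F$ and its first four derivatives be bounded. Let $\mathcal P(h)$ be smooth on a ball of radius at most $1$ about $0$. Suppose $|\mathcal P'(0)|\le d_1$ and $|\mathcal P^{(k)}|\le d$ for $k=2,3,4$. Then $F(\mathcal P(h))$ differs from its cubic Taylor polynomial at $0$ by $O(|h|^4(d_1^4+d^2+d))$.

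*Proof.* Put $\Lambda=d_1+\sqrt d$. If $|h|^2d\le1$, then $|\mathcal P'|\le\Lambda$ on $[0,h]$. The chain rule then bounds the fourth derivative by $C(\Lambda^4+d)$. Otherwise $d>1$ and $|h|\Lambda>1$. The function is then $O(1)$ and its $k$-th Taylor term is $O((|h|\Lambda)^k)$, so each is $O((|h|\Lambda)^4)$. ∎

Let $\delta=1/100$ and $\ell=400$. Let $\widetilde H$ have the entries of the original $H$, each conditioned to have modulus at most $N^{-\delta}$. By (T), the mixed moments of order at most three of an off-diagonal entry differ from those of $\omega'/\sqrt N$ by $O(N^{-2+3\delta})$. Its fourth absolute moment is $O(N^{-2}\log N)$. A diagonal entry has mean $O(N^{-1+\delta})$ and second moment $O(N^{-1})$.

Let $\mathcal V$ consist of the coordinate vectors and the columns of $V$. Define
$$t_{uv}=N^{\delta/2}u^*(G-\Pi)v,\qquad T=\sum_{\zeta\in\mathcal Z}\sum_{u,v\in\mathcal V}|t_{uv}|^{2\ell},\qquad S=N^{-5/6}\sum_{\zeta\in\mathcal Z}\operatorname{Im}\operatorname{tr}G .$$
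Take $0\le F\in C_c^\infty$. Take a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Our test function is
$$\Phi=F(\mathcal O)\,\chi(T+S)\ge0 .$$

Let $\mathcal G_K$ be the set of matrices for which $\max_{\mathcal Z}\|Y\|$, $T^{1/2\ell}$ and $S$ are all at most $K$. Fix $K$ so that $\Phi$ vanishes outside $\mathcal G_K$. On $\mathcal G_K$, all $u^*Gv$ with $u,v\in\mathcal V$ are $O(1)$. By (4.2), changing one entry of $H$ by $O(N^{-1/2})$ changes each of them by $O(N^{-1/2})$. Hence, for large $N$,
$$\text{changing one entry by }O(N^{-1/2})\text{ maps }\mathcal G_K\text{ into }\mathcal G_{K+1}.\tag{4.5}$$

**Deterministic bounds for $H\in\mathcal G_{K+1}$.** Since $\Pi$ is self-adjoint, $\operatorname{Im}V^*GV\lesssim N^{-1/3}$. So (2.4) gives $N^{-1}\sum_i\alpha_i^2\lesssim N^{-1/3}$. The bound on $T$ gives $\alpha_i\lesssim N^{1/6}(\|V^*\Pi\mathbf e_i\|+N^{-\delta/2})$. Therefore $\alpha_i\lesssim N^{1/6}$ and
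$$\alpha_i^4\lesssim N^{2/3}\|V^*\Pi\mathbf e_i\|^4+N^{1/3-\delta}\alpha_i^2.$$
It follows that
$$N^{-1}\sum_i\alpha_i^3\lesssim N^{-1/6},\qquad N^{-1}\sum_i\alpha_i^4\lesssim N^{-\delta}.$$
Also $\rho_e\lesssim1$. By (2.4), Cauchy–Schwarz and the bound on $S$, we have $\langle\rho_e\rangle\lesssim N^{-1/6}$.

Put $b_{u,e}=\sum_{k\in e}(|u^*G\mathbf e_k|+|\mathbf e_k^*Gu|)\lesssim1$ and
$$\nu_e=N^{-\delta}\sum_{\zeta,u,v}\big(|t_{uv}|+N^{-\delta/2}\big)^{2\ell-4}b_{u,e}b_{v,e}.$$
By Hölder's inequality, $\sum(|t_{uv}|+N^{-\delta/2})^{2\ell-4}\lesssim N^{4/\ell}=N^\delta$. So $\nu_e\lesssim1$, and (2.4) gives $\langle\nu_e\rangle\lesssim N^{-1/3}$. Now set
$$\varepsilon_e=\rho_e+N^{3\delta}\nu_e+N^{-1/6},\qquad d_1=\alpha_i\alpha_j+\varepsilon_e,\qquad d=\alpha_i^2+\alpha_j^2+\varepsilon_e.$$
Then $\langle\varepsilon_e^k\rangle\lesssim N^{-1/6}$ for $1\le k\le4$. Using Cauchy–Schwarz for the term $d_1d$, we obtain
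$$\langle d+d_1d+d_1^3\rangle\lesssim N^{-1/12},\qquad\langle d_1^4+d^2+d\rangle\lesssim N^{-\delta}.\tag{4.6}$$
For the diagonal positions, the same bounds give $N^{-1}\sum_id\lesssim N^{-1/6}$ and $N^{-1}\sum_id^2\lesssim N^{-\delta}$.

Suppose in addition that the entry at $e$ satisfies $|H_e|\le C_0N^{-1/2}$. We claim that $\mathcal P(h)=(\mathcal O,T+S)(H^{e,h})$ satisfies
$$\mathcal P'(0)\lesssim d_1,\qquad\mathcal P^{(k)}(h)\lesssim d+|h|\qquad(1\le k\le4,\ |h|\le N^{-\delta}).\tag{4.7}$$
By (4.2), passing from $H$ to $H^{e,h}$ multiplies the columns of $G$ and $G^*$ indexed by $e$ by a matrix $I+O(|h|+N^{-1/2})$. It changes $\rho_e$ by $O(|h|+N^{-1/2})$ and each $t_{uv}$ by $O(N^{-\delta/2})$. We check the components of $\mathcal P$ in turn.

* For $Y$ and $U$, use (4.3). At $h=0$ the product $\alpha_i\alpha_j$ has changed by $O(N^{-1/2}N^{1/3})=O(N^{-1/6})$.
* For $S$, (2.4) gives $\partial_e^kS\lesssim N^{-5/6}N^{2/3}=N^{-1/6}$.
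* For $T$, we have $\partial_e^kt_{uv}\lesssim N^{\delta/2}b_{u,e}b_{v,e}$. At most four factors of $|t_{uv}|^{2\ell}$ are differentiated, so $\partial_e^kT\lesssim N^{3\delta}\nu_e$.

This proves (4.7).

**The comparison.** Use (4.1), with $\mu^0$ the bounded model and $\mu^1$ the law of $\widetilde H$. Choose $C_0$ so that $\{|h|\le C_0N^{-1/2}\}$ has full measure under each $\mu_e^0$ and measure at least $\frac12$ under each $\mu_e^1$. Suppose $|H_e|\le C_0N^{-1/2}$.

If $H\notin\mathcal G_{K+1}$, then (4.5) shows that $\Phi(H^{e,h})=0$ for $\mu_e^0$-almost every $h$. Since $\Phi\ge0$, we get $\mathfrak d_e\ge0$.

If $H\in\mathcal G_{K+1}$, then (4.7), Lemma 7 and the moment bounds give $\mathfrak d_e\lesssim\mathrm{err}_e$ for off-diagonal $e$, where
$$\mathrm{err}_e=N^{-2+3\delta}(d+d_1d+d_1^3)+N^{-2}(\log N)(d_1^4+d^2+d+N^{-\delta}).$$
For diagonal $e$, a first-order Taylor expansion gives the same conclusion with
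$$\mathrm{err}_e=N^{-1+\delta}d+N^{-1}(d^2+d+N^{-\delta}).$$

The variable $\mathfrak d_e$ is independent of $H_e$. So its negative part satisfies
$$\mathbb E\,\mathfrak d_e^-\le2\,\mathbb E\big[\mathfrak d_e^-;|H_e|\le C_0N^{-1/2}\big]\lesssim\mathbb E\big[\mathrm{err}_e;H\in\mathcal G_{K+1}\big].$$
Summing over $e$ and using (4.6) and its diagonal version,
$$\frac d{dt}\mathbb E\Phi\ge-C\big(N^{3\delta-1/12}+N^{-\delta}\log N\big)=-o(1).$$

In the bounded model, (L) gives $T+S\to0$ in probability. Step 1 therefore yields
$$\liminf_N\mathbb E\big[F(\mathcal O)\chi(T+S)\big](\widetilde H)\ge\mathbb EF(\mathcal O_\infty)\qquad\text{for all }0\le F\in C_c^\infty.$$
Since $\chi\le1$, the portmanteau theorem gives $\mathcal O(\widetilde H)\Rightarrow\mathcal O_\infty$. Letting $F\uparrow1$ shows also that $T+S\le1$ for $\widetilde H$ with probability tending to one.

### Step 3: the large entries

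As in [LY], we treat the large entries as a sparse perturbation. Realize $H$ by replacing the entries of $\widetilde H$, at an independent random set of positions, by entries conditioned to exceed $N^{-\delta}$ in modulus. Positions are selected independently. The probability is $O(N^{-2+4\delta})$ off the diagonal and $O(N^{-1+2\delta})$ on it.

Let $\mathcal I$ be the set of indices of the selected positions. For $i\ne j$,
$$\mathbb P(i\in\mathcal I)\lesssim N^{-1+4\delta},\qquad\mathbb P(i,j\in\mathcal I)\lesssim N^{-2+8\delta}.$$
With probability $1-O(N^{-1+8\delta})$ the selected positions are pairwise disjoint. By (T) and the finite variance of the diagonal, $\max|H_{ij}|\to0$ in probability. So $H=\widetilde H+PLP^*$, where $P$ is the inclusion of $\mathcal I$ and $\|L\|\to0$ in probability.

Let $G$ be the resolvent for $\widetilde H$. By Step 2 we may condition on $\widetilde H\in\mathcal G_K$, with $K$ large. Averaging over $\mathcal I$,
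$$\mathbb E\sum_{i\ne j\in\mathcal I}|G_{ij}|^2\lesssim N^{8\delta-1/3},\qquad\mathbb E\sum_{i\in\mathcal I}\alpha_i^2\lesssim N^{4\delta-1/3},\qquad\mathbb E\sum_{i\in\mathcal I}\operatorname{Im}G_{ii}\lesssim N^{4\delta-1/6}.$$
So all three sums tend to zero in probability.

The first sum, with $G_{ii}\lesssim1$, shows that $\|P^*GP\|=O(1)$ with probability tending to one. Hence $\|\Omega\|\le2$ in (4.2) along the path $H_t=\widetilde H+tPLP^*$, $0\le t\le1$. The second sum and (4.2) show that $Y$ changes by $o_{\mathbb P}(1)$. Finally, $\operatorname{Im}P^*G_tP=\Omega^*(\operatorname{Im}P^*GP)\Omega$, so
$$\Big|\frac d{dt}\operatorname{Im}\log\det(H_t-\hat zD)\Big|=\big|\operatorname{tr}(L\operatorname{Im}P^*G_tP)\big|\le4\|L\|\sum_{i\in\mathcal I}\operatorname{Im}G_{ii}.$$
Thus $U$ also changes by $o_{\mathbb P}(1)$. This proves Proposition 5. ∎

## 5. Proof of Theorem 1

**Lemma 8.** Fix $W$. Almost surely, $\det(W+M)$ has a simple pole at each $a_i$, its zeros are real and simple, and $W+M(x)>0$ for all large real $x$.

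*Proof.* By (1.1),
$$M(\zeta)-M(\zeta')=\sum_ig_ig_i^*\Big(\frac1{a_i-\zeta}-\frac1{a_i-\zeta'}\Big).$$
So $\operatorname{Im}M>0$ on $\mathbb C_+$, and $M'>0$ on $\mathbb R\setminus\{a_i\}$. Hence the zeros are real, and the order of a zero $x$ is $\dim\ker(W+M(x))$. For $x_0>a_1$, the partial sums of $\sum_ig_ig_i^*/(x_0-a_i)$ equal those of the divergent series $\sum_iI/(x_0-a_i)$ up to $O(1)$. So the smallest eigenvalue of $M(x)$ tends to $+\infty$ as $x\to+\infty$.

The residue of the determinant at $a_i$ is $-g_i^*\operatorname{adj}(B)g_i$, where $B$ is the regular part of $W+M$ at $a_i$. The matrix $B$ is independent of $g_i$. Its determinant is a nonzero polynomial in any $r$ of the other Gaussian vectors. So almost surely $B$ is invertible and the residue is nonzero.

For $x\notin\{a_i\}$ let
$$n_k(x)=\dim\ker\Big(W+M(x)-\sum_{i\le k}\frac{g_ig_i^*}{a_i-x}\Big).$$
The set where $n_k>0$ is countable, and this set and its kernels are independent of $g_k$. Almost surely $g_k$ is orthogonal to none of these kernels, so $n_{k-1}=n_k-1$ on this set. Elsewhere $n_{k-1}\le1$. Since $n_r\le r$, we conclude that $n_0\le1$. ∎

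**Sufficiency.** By Proposition 5 and Skorokhod's theorem, we may assume that $(M_N,U_{a^N})\to(M,U_a)$ almost surely at all rational points of $\mathbb C_+$.

Let $n(x)=\#\{i:a_i>x\}$. For $\epsilon>0$, (2.3) gives
$$(\pi-C_\epsilon\eta^3)\,n(x+\epsilon)\le U_a(x+\mathrm i\eta)\le\pi\,n(x-\epsilon)+C_{x,\epsilon}\,\eta^3U_a(\mathrm i).$$
The same inequalities hold for $a^N$. Let $N\to\infty$, then $\eta\to0$, then $\epsilon\to0$. This gives $a_i^N\to a_i$ for every $i$.

Up to an additive constant, $M_N(\zeta)=\sum_iR_i/(a_i^N-\zeta)$ with matrices $R_i\ge0$. The sum $\sum_iR_i/(1+(a_i^N)^2)=\operatorname{Im}M_N(\mathrm i)$ is bounded. So $M_N$ is eventually bounded on each compact subset of $\mathbb C\setminus\{a_i\}$. By Vitali's theorem, $M_N\to M$ locally uniformly there.

Fix $t\in(a_{J+1},a_J)$. For large $N$, the function
$$\prod_{i\le J}(\zeta-a_i^N)\cdot\det(W_N+M_N(\zeta))$$
is holomorphic on $\operatorname{Re}\zeta>t$ by (2.1). Its zeros there are exactly the $\xi_j^N>t$, with multiplicity. By the maximum principle it converges locally uniformly on this half-plane. By Lemma 8, the zeros of the limit are exactly the $\xi_j>t$, and they are simple.

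Choose $x>a_1$ with $W+M(x)>0$. Since $M_N$ increases on $(a_1^N,\infty)$, we have $\xi_1^N<x$ for large $N$. Also $\xi_j^N\ge a_j^N$, because $\Theta>0$. Hurwitz's theorem now shows that $\xi_1,\dots,\xi_J$ exist and that $\xi_j^N\to\xi_j$ for $j\le J$.

Integrate (2.2) over a small circle about $\xi_j$. This gives
$$y_j^N(y_j^N)^*\longrightarrow\operatorname{Res}_{\xi_j}(W+M)^{-1}=y_jy_j^*.$$
The independent uniform signs or phases turn this into convergence in law of the vectors.

**Necessity.** Suppose $\mathbb P(|\omega|>s_k)\ge cs_k^{-4}$ for some $s_k\to\infty$. Fix a large $L$ and take $N=\lfloor(s_k/L)^2\rfloor$. With probability bounded below, some off-diagonal entry of $H$ exceeds $L$ in modulus. In (Wig), the corresponding $2\times2$ minor gives $\lambda_1\ge L-o_{\mathbb P}(1)$. In (Cov), $\lambda_1\ge\tau L^2$ for large $N$. Since $E$ is bounded, $\xi_1^N$ is not tight. ∎

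## 6. Proof of Theorem 2

Theorem 1 holds along every sequence $W_N\to W$. Therefore $W\mapsto\mathbb P_W$ is weakly continuous.

### A finite-$N$ factorization

Take the Gaussian model (Wig) with $\Theta=I-N^{-1/3}W$. The density of $A$ relative to the GOE or GUE is
$$\exp\Big(\frac{\beta N}2\sum_k\lambda_k\,u_k^*V\Theta V^*u_k-\frac{\beta N}4\operatorname{tr}\Theta^2\Big).\tag{6.1}$$
Under the unspiked law, $(u_k)$ is a Haar basis independent of $\lambda$. The corner $C=V^*[u_1,\dots,u_J]$ then has density proportional to $\det(I-CC^*)^{\beta(N-r-J+1)/2-1}$ on $\{CC^*<I\}$ [Fo, §3.8]. Put
$$\tilde y_k=N^{1/6}\Theta^{1/2}V^*u_k,\qquad W'=W+\sum_{k\le J}\tilde y_k\tilde y_k^*,\qquad\Theta'=\Theta^{1/2}(I-CC^*)\Theta^{1/2}=I-N^{-1/3}W'.$$
We collect three facts.

1. Given $\lambda$ and $u_1,\dots,u_J$, the remaining $u_k$ form a Haar basis of the orthogonal complement. The compression of $V\Theta V^*$ to that complement has the same nonzero spectrum as $\Theta'$. So the conditional mean of the factor with $k>J$ in (6.1) depends only on $\lambda$ and $W'$.
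2. The terms with $k\le J$ in the exponent sum to $\beta N(\operatorname{tr}\Theta-\operatorname{tr}\Theta')+\frac\beta2\sum_{k\le J}\xi_k^N|\tilde y_k|^2$.
3. We have $\det(I-CC^*)=\det\Theta'/\det\Theta$. The change of variables from $C$ to $\tilde y$ contributes a constant times $(\det\Theta)^{-\beta J/2}$.

Hence $(\xi_k^N,\tilde y_k)_{k\le J}$ has a density of the form
$$p_N(\xi,\tilde y;W)=Z_N(W)\,e^{\frac\beta2\sum_k\xi_k|\tilde y_k|^2}\,\Psi_N\Big(\xi,\ W+\sum_k\tilde y_k\tilde y_k^*\Big),\tag{6.2}$$
where the function $\Psi_N$ does not otherwise depend on $W$, and
$$Z_N(W)=\exp\Big(\beta N\operatorname{tr}\big(\Theta-\tfrac14\Theta^2-\tfrac34I\big)\Big)(\det\Theta)^{1-\beta(N-r+1)/2}.$$
For $\theta=1-\epsilon$ we have $\theta-\frac14\theta^2-\frac34-\frac12\log\theta=\frac16\epsilon^3+O(\epsilon^4)$. So $Z_N(W)\to e^{\beta\operatorname{tr}W^3/6}$ locally uniformly.

### A symmetry of the limit

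For $y\in\mathbb F^r$ write $W_y=W+yy^*$. By (6.2), on any compact set and for large $N$, the function
$$Z_N(W_y)^{-1}e^{\frac\beta2\xi_j\operatorname{tr}W_y}\,p_N(\xi,\tilde y;W_y)$$
is symmetric under exchanging $y$ and $\tilde y_j$. Integrate it against a compactly supported continuous function. Let $N\to\infty$, using Theorem 1 and dominated convergence in $y$. We find that the Radon measure
$$e^{\varphi(\xi_j,W_y)}\ \mathbb P_{W_y}\big(d(\xi_k,y_k)_{k\le J}\big)\,dy$$
is invariant under exchanging $y$ and $y_j$.

Define
$$g_\psi(W)=\mathbb E_W\big[e^{\varphi(\xi_j,W)}\psi\big],\qquad\mathcal Jg(W)=\pi^{-\beta r/2}\int_{\mathbb F^r}g(W_y)\,dy .$$
The function $g_\psi$ is continuous, and $g_\psi(W)\lesssim\exp(C|\operatorname{tr}W|-\beta\operatorname{tr}W^3/6)$. So all integrals below converge locally uniformly. Integrating $\psi$ against the invariant measure gives
$$\mathcal Jg_\psi(W)=\pi^{-\beta r/2}\int\mathbb E_{W_y}\big[e^{\varphi(\xi_j,W_y)}\psi|_{y_j=y}\big]\,dy .\tag{6.3}$$

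### Inversion

We have $\mathcal J^{2/\beta}g(W)=\int g(W+X)\,\mu(dX)$, where $\mu$ is the image of $\pi^{-r}dB$ under $B\mapsto BB^*$. A Gaussian integral gives $\int e^{-\operatorname{tr}SX}\mu(dX)=1/\det S$ for $S>0$.

Let $\mathcal D^{\mathsf t}$ be the transpose of $\mathcal D$. Then $\mathcal D^{\mathsf t}\mu$ is a tempered distribution supported on the positive semidefinite cone, with Laplace transform $1$. It is therefore $\delta_0$, as in the classical theory of Riesz distributions. Thus
$$\mathcal D\mathcal J^{2/\beta}g=g\tag{6.4}$$
for continuous $g$ of compact support. By truncation, (6.4) extends to continuous $g$ for which $g(W+X)$ decays exponentially in $X\ge0$, locally uniformly in $W$. In particular $\mathcal J$ is injective on such functions. Applying $\mathcal D\mathcal J^{2/\beta-1}$ to (6.3) proves (a).

### Rank one

Now
$$\mathcal Jg(w)=\frac1{\Gamma(\beta/2)}\int_0^\infty t^{\beta/2-1}g(w+t)\,dt,$$
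where $\Gamma$ is Euler's function. For $t,q>0$,
$$\mathbb E_{\mathsf b}\big[(t-q/\mathsf b)^{\beta/2-1};\ t>q/\mathsf b\big]=t^{\beta/2-1}\mathbf 1_{t>q}.\tag{6.5}$$
For $\beta=2$ this is trivial. For $\beta=1$ it follows from $\int_c^1((x-c)(1-x))^{-1/2}dx=\pi$ with $c=q/t$.

Let $\psi_0$ be as in (a) and not depend on $y_j$. Let $\varpi\in C_c(0,\infty)$ and $\psi=\psi_0\int_0^{|y_j|^2}\varpi$. By (6.3) and (6.5), the function
$$w\mapsto\int\varpi(q)\,\mathbb E_{\mathsf b}\,g_{\psi_0}(w+q/\mathsf b)\,dq$$
has the same image under $\mathcal J$ as $g_\psi$. So the two functions are equal.

Fix $w$, vary $\varpi$, and use right-continuity in $q$. After absorbing $e^{\varphi(\xi_j,w)}$ into $\psi_0$, we get
$$\mathbb E_w\big[\psi_0;|y_j|^2>q\big]=\mathbb E_{\mathsf b}\,\mathbb E_{w+q/\mathsf b}\big[e^{\varphi(\xi_j,w+q/\mathsf b)-\varphi(\xi_j,w)}\psi_0\big]\qquad(q\ge0).$$
This is an identity of measures, so it holds for all nonnegative Borel $\psi_0$ not depending on $y_j$. Apply it successively for $j=1,\dots,J$. The cubic terms telescope, which gives (b). ∎

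## 7. Proofs of the corollaries

**Corollary 3.** Baik's formula [Ba], in the normalization of [BV1, BV2], states that
$$F(x;W):=\mathbb P_W(\xi_1\le x)=F_2(x)\,\frac{\det[(w_m+\partial_x)^{n-1}\mathsf f(x,w_m)]}{\Delta(w)},\qquad\partial_x\mathsf f=\mathsf u\mathsf g .$$
Here the $w_m$ are the eigenvalues of $W$, and $\Delta(w)=\prod_{m<n}(w_n-w_m)$. The right side is analytic in $x$, and symmetric and entire in the $w_m$. So $F$ is smooth in $(x,W)$.

In Theorem 2(a) take $\psi\in C_c(\mathbb R\times\mathbb C^r)$ and move $\mathcal D$ inside the integral. The density of $(\xi_1,y_1)$ is then
$$\pi^{-r}e^{-\varphi(x,W)}\,\mathcal D\big[e^{\varphi(x,\cdot)}\partial_xF(x;\cdot)\big](W+yy^*).$$
By Harish-Chandra's formula for radial parts, $\mathcal D$ acts on conjugation-invariant functions as $\Delta^{-1}\circ\prod_m(-\partial_{w_m})\circ\Delta$. This gives the first formula. The second follows from Theorem 2(b) and $\partial_x(F_2\mathsf f)=F_2(\mathsf v\mathsf f+\mathsf u\mathsf g)$. ∎

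**Corollary 4(a).** By Theorem 2(b),
$$\mathbb P_w(|y_j|^2>q)=e^{-((w+q)^3-w^3)/3}\,\mathbb E_{w+q}e^{q\xi_j}.\tag{7.1}$$
Under $\mathbb P_s$ the $\xi_j$ are determinantal, with kernel $K_{\rm Ai}(x,x')+\operatorname{Ai}(x)C_s(x')$ [BBP, Pe, BW]. Here $K_{\rm Ai}(x,x')=\int_0^\infty\operatorname{Ai}(x+t)\operatorname{Ai}(x'+t)\,dt$ and
$$C_s(x)=e^{s^3/3-sx}-\int_0^\infty e^{st}\operatorname{Ai}(x+t)\,dt.$$
For $s>0$ we also have $C_s(x)=\int_0^\infty e^{-st}\operatorname{Ai}(x-t)\,dt$. We use the identity [Ok]
$$\int_{\mathbb R}e^{qx}\operatorname{Ai}(x+t)\operatorname{Ai}(x+t')\,dx=\frac1{2\sqrt{\pi q}}\exp\Big(\frac{q^3}{12}-\frac{q(t+t')}2-\frac{(t-t')^2}{4q}\Big).$$

Sum (7.1) over $j$, and put $c=w+q/2$. The Airy kernel contributes $e^{-qc^2}/(2\sqrt\pi q^{3/2})$. If $w\ge0$, the second formula for $C_{w+q}$ shows that the rank-one term contributes
$$\frac{e^{-qc^2}}{2\sqrt{\pi q}}\int_0^\infty e^{-ct-t^2/4q}\,dt=\tfrac12\operatorname{erfc}(c\sqrt q).$$
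If $w<0$, use the first formula and $\int e^{-wx}\operatorname{Ai}(x)\,dx=e^{-w^3/3}$. The contribution is $1-\frac12\operatorname{erfc}(-c\sqrt q)$, which is the same number. In each case the integrals converge absolutely. ∎

**Corollary 4(b).** The expression in (a) has the claimed asymptotics. By (7.1), it says that $\sum_j\mathbb E_{w+q}e^{q\xi_j}=e^{q^3/12+o(q^3)}$. It remains to show that the terms $j\ge2$ are negligible.

Each $\xi_j$ decreases in the parameter, because $M'>0$. So for large $q$ we may bound $\mathbb E_{w+q}e^{q\xi_j}$ by $\mathbb E_0e^{q\xi_j}$. In the two-point function under $\mathbb P_0$, the terms quadratic in the rank-one part of the kernel cancel. On $\mathbb R_+$, $C_0$ is bounded, $\operatorname{Ai}(x)\lesssim e^{-\frac23x^{3/2}}$, and $K_{\rm Ai}(x,x')\lesssim e^{-\frac23(x^{3/2}+x'^{3/2})}$. Integrating the two-point function over $(x,\infty)^2$ gives
$$\sum_{j\ge2}\mathbb P_0(\xi_j>x)\lesssim e^{-2x^{3/2}}\qquad(x\ge0).$$
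For $q\ge1$, the negative $\xi_j$ contribute at most $\mathbb E_0\sum_je^{\xi_j}<\infty$. Since $\sup_x(qx-2x^{3/2})=q^3/27$, we get $\sum_{j\ge2}\mathbb E_0e^{q\xi_j}\le e^{q^3/27+o(q^3)}$. This is negligible. ∎

**Corollary 4(c).** Put $L_j=(3\pi j/2)^{2/3}$. For every parameter value, $a_j<\xi_j<a_{j-1}$. So $\xi_j/L_j\to-1$ almost surely, uniformly in the parameter.

Fix $c>0$. Apply Theorem 2(b) with $q_j=c/L_j$, all other $q_k=0$, and $\mathcal X=\{\xi_j\le0\}$. The integrand is at most $1$, and $\mathbb P_w(\xi_j>0)\to0$. By dominated convergence,
$$\mathbb P_w(L_j|y_j|^2>c)\longrightarrow\mathbb E\,e^{-\beta c/(2\mathsf b)}.$$
The product of $\mathsf b$ and an independent standard exponential variable has the Gamma$(\beta/2)$ law. So the limit equals $\mathbb P(\chi_\beta^2/\beta>c)$. ∎
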